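\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Bcal}{{\mathcal{B}}}
\newcommand{\Gcal}{{\mathcal{G}}}
\newcommand{\Hcal}{{\mathcal{H}}}
\newcommand{\Kcal}{{\mathcal{K}}}
\newcommand{\Lcal}{{\mathcal{L}}}
\newcommand{\Ncal}{{\mathcal{N}}}
\newcommand{\Rcal}{{\mathcal{R}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\genus}{\operatorname{genus}_4}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\bparagraph}[1]{\vspace{1em}\noindent\textbf{#1}.\hspace{0.2cm}}

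\begin{document}

\title[Knot types of closed geodesics]{On the knot types of closed geodesics in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic Riemannian metric on $S^3$ every closed geodesic is a knot. We prove that for a $C^2$-generic metric these knots belong to infinitely many knot types, and that along a sequence of them the slice genus grows at least quadratically in the length. Among the metrics whose geodesic flow has a horseshoe, the same holds $C^\infty$-generically. This is a counterpart for geodesics of the theorem of Franks and Williams on flows in dimension three. We also construct metrics, arbitrarily $C^\infty$-close to the round one, in which every link is realized by closed geodesics. A key ingredient is a parity argument for spatial graphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

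\subsection{Context and Background}
A Riemannian three-sphere carries infinitely many closed geodesics. For generic metrics this is due to Rademacher~\cite{R94}, and for all metrics it is the result of the recent preprint~\cite{OAI}. These theorems do not describe how the geodesics sit in the manifold. A first piece of such information was obtained in~\cite{R24}. Here and below, closed geodesics are prime.

\begin{theorem*}[Rademacher]
For a generic Riemannian metric on a closed manifold of dimension at least three, all closed geodesics are simple, and geometrically distinct ones are disjoint.
\end{theorem*}

A generic metric on $S^3$ therefore determines an infinite link. For the closed orbits of a vector field on $S^3$, such links have been studied since the work of Birman and Williams~\cite{BW}. Two central results are the following, from~\cite{FW} and~\cite{Gh}.

\begin{theorem*}[Franks--Williams; Ghrist]
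A smooth flow on $S^3$ with positive topological entropy has closed orbits of infinitely many knot types. There are smooth flows on $S^3$ whose closed orbits realize every link.
\end{theorem*}

We answer the corresponding questions for geodesics. We do not know a printed source for them, nor an earlier result which provides even one knotted closed geodesic for a generic metric.

\begin{question}
Does a generic metric on $S^3$ have closed geodesics of infinitely many knot types? Can a nearly round metric have closed geodesics of all knot types?
\end{question}

The methods used for flows do not apply directly. They rest on templates, that is, on branched surfaces in $S^3$ which carry the closed orbits and prescribe all their crossings. The geodesic flow lives on a five-dimensional manifold, and the projection of a horseshoe to $S^3$ need not be injective. Nearby strands of a long geodesic may cross with either sign, and these signs need not be stable under perturbation.

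\subsection{Generic knotting}
Let $\Gcal$ be the space of smooth Riemannian metrics on $S^3$. We write $\ell$ for length, $\lk$ for the linking number and $\genus$ for the smooth slice genus. The latter is a concordance invariant and a lower bound for the Seifert genus.

\begin{definition}
A \emph{horseshoe} of a metric is a compact, locally maximal hyperbolic set of its geodesic flow which has a dense forward orbit and is not a single closed orbit. We denote by $\Hcal\subseteq\Gcal$ the set of metrics that have a horseshoe.
\end{definition}

Contreras~\cite[Theorem A]{C} proved that $\Hcal$ is open and dense in $\Gcal$ for the $C^2$-topology. Our main result is the following.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{itemize}
\item For every $N$, the metrics that have a simple hyperbolic closed geodesic of slice genus at least $N$ form a $C^2$-open and $C^2$-dense subset of $\Gcal$.
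\item There is a $C^\infty$-residual subset $\Rcal\subseteq\Hcal$ such that every $g\in\Rcal$ admits a constant $c>0$ and simple closed geodesics $K_1,K_2,\ldots$ with
$$\ell(K_j)\to\infty,\qquad \genus(K_j)\geq c\,\ell(K_j)^2.$$
\end{itemize}
\end{theorem}

The first essential step is to find two closed geodesics that are linked.

\begin{definition}
A \emph{linked pair} consists of two disjoint simple closed geodesics $\gamma,\delta$ whose orbits lie in a common horseshoe and which satisfy $\lk(\gamma,\delta)\neq0$. Its \emph{length} is $\ell(\gamma)+\ell(\delta)$.
\end{definition}

\begin{theorem}\label{thm:link}
Every $C^\infty$-neighbourhood of a metric $g\in\Hcal$ contains a metric conformal to $g$ that has a linked pair with odd linking number.
\end{theorem}

The second step turns linking into knotting.

\begin{theorem}\label{thm:knot}
Suppose that $g$ has a linked pair of length $L$, and let $N\in\NN$. Every $C^\infty$-neighbourhood of $g$ contains a metric conformal to $g$ that has a simple hyperbolic closed geodesic $K$ with
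$$\ell(K)>N,\qquad \genus(K)>\frac{\ell(K)^2}{20L^2}.$$
\end{theorem}

\subsection{Notable special cases}
The metrics of class $C^2$ form a Baire space in which $\Gcal$ is dense. A simple hyperbolic closed geodesic persists in this larger space, together with its knot type. So the first part of Theorem~\ref{thm:main} gives the following.

\begin{corollary}
For a residual set of $C^2$ metrics on $S^3$, the simple closed geodesics represent infinitely many concordance classes, and in particular infinitely many knot types.
\end{corollary}

The statement restricts to any $C^2$-open class, such as the metrics of positive sectional curvature. Since all our perturbations are conformal, the second part of Theorem~\ref{thm:main} also holds with $\Hcal$ replaced by its intersection with a conformal class.

\begin{remark}
The restriction to $C^2$-density comes only from the theorem of Contreras. We prove no $C^\infty$-density outside the $C^\infty$-closure of $\Hcal$. We also do not decide whether a generic metric realizes every knot type, or even the unknot.
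\end{remark}

\subsection{All links on nearly round spheres}
Metrics that realize all links can be obtained from known results. Etnyre and Ghrist~\cite{EG} found a Reeb field on $S^3$ with closed orbits of all link types, and the orbits of a Reeb field are geodesics of a suitable metric, see~\cite{S}. This argument gives no control on the curvature. We show that no pinching condition excludes any link.

\begin{theorem}\label{thm:all}
Every $C^\infty$-neighbourhood of the round metric on $S^3$ contains a metric for which every link type is represented by a union of disjoint simple closed geodesics.
\end{theorem}

\subsection{Proofs}

\bparagraph{Proof of Theorem~\ref{thm:main}} We assume Theorems~\ref{thm:link} and~\ref{thm:knot}. Closures and density refer to the $C^\infty$-topology unless stated otherwise.

\paragraph{(Step 1)} For $k\in\NN$ let $\Lcal_k\subseteq\Hcal$ be the set of metrics with a linked pair of length less than $k$. It is $C^2$-open by the persistence of horseshoes, recalled in Subsection~\ref{subsec:horseshoes}. By Theorem~\ref{thm:link}, the open set $\Lcal=\bigcup_k\Lcal_k$ is dense in $\Hcal$.

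\paragraph{(Step 2)} Let $\Kcal_{k,N}\subseteq\Hcal$ be the set of metrics with a simple hyperbolic closed geodesic $K$ such that $\ell(K)>N$ and $\genus(K)>\ell(K)^2/(20k^2)$. This set is $C^2$-open. By Theorem~\ref{thm:knot}, its closure contains $\Lcal_k$. Hence $\Kcal_{k,N}\cup(\Hcal\setminus\overline{\Lcal_k})$ is open and dense in $\Hcal$.

\paragraph{(Conclusion)} The set
$$\Rcal=\Lcal\cap\bigcap_{k,N}\Big(\Kcal_{k,N}\cup(\Hcal\setminus\overline{\Lcal_k})\Big)$$
is residual in $\Hcal$. A metric in $\Rcal$ lies in some $\Lcal_k$, and therefore in $\Kcal_{k,N}$ for all $N$. This proves the second statement. The set in the first statement is $C^2$-open and contains $\Rcal$. By Baire's theorem $\Rcal$ is dense in $\Hcal$, which is $C^2$-dense in $\Gcal$ by~\cite{C}.
\qed

\subsection{Sketch of proof of Theorems~\ref{thm:link} and~\ref{thm:knot}}
We make no attempt to determine how a geodesic is braided while it spirals around a closed one. Instead we assemble four curves from a common supply of arcs, which are geodesic up to a small error. The unknown contributions then cancel in a suitable sum over the four curves, and one of them must be complicated. We turn only this one into a geodesic, by a small conformal change. The four curves never have to be geodesics of the same metric.

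For Theorem~\ref{thm:link} we arrange three closed geodesics in a cycle and join each to the next by two heteroclinic geodesics. There are four ways to distribute the six heteroclinics over two closed curves that go once around the cycle. An argument in the manner of Conway and Gordon~\cite{CG} and Sachs~\cite{Sa} shows that the four linking numbers have odd sum.

For Theorem~\ref{thm:knot} we consider knots that go $m$ times around $\gamma$ and then $n$ times around $\delta$. In a suitable projection their writhe is
$$a(m)+b(n)+2\lk(\gamma,\delta)\,mn+O(m+n)$$
with unknown $a$ and $b$. A mixed difference removes $a$ and $b$, so one of four such knots has quadratic writhe. The number of Seifert circles is linear. As in~\cite{FW}, an inequality of Bennequin type then bounds the genus from below.

\bparagraph{Outline of the paper} Section~\ref{sec:prelim} constructs the approximate geodesics and the perturbations that realize them. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:link}, \ref{thm:knot} and~\ref{thm:all}.

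\section{Preliminaries}\label{sec:prelim}

\subsection{Horseshoes}\label{subsec:horseshoes}
We regard all geodesic flows as flows on the bundle $\pi\colon\Sigma\to S^3$ of oriented tangent directions. Then $C^2$-close metrics have $C^1$-close geodesic vector fields. We use the following standard facts about a horseshoe $\Lambda$ of $g$, see~\cite{FH}.
\begin{itemize}
\item It contains infinitely many closed orbits. For any two distinct ones $c,c'$, it contains infinitely many orbits that are asymptotic to $c$ in the past and to $c'$ in the future.
\item It has an open neighbourhood $U$ such that, for all $g'$ that are $C^2$-close to $g$, the orbits of $g'$ contained in $U$ form a horseshoe. We call $U$ an \emph{isolating neighbourhood}.
\item A hyperbolic closed orbit persists under $C^2$-small changes of the metric. The corresponding closed geodesic varies continuously in the $C^1$-topology.
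\end{itemize}

\subsection{Conformal perturbations}
We call an immersed curve geodesic if its geodesic curvature vanishes, whatever its parametrization.

\begin{lemma}\label{lem:conformal}
Let $c\colon I\to S^3$ be an embedded geodesic arc, $J$ a compact interval in the interior of $I$, and $V$ a neighbourhood of $c(J)$. Let $c_j\to c$ in $C^\infty$, with $c_j$ geodesic outside $J$. Then there are functions $\varphi_j\to0$ in $C^\infty$, supported in $V$, such that $c_j$ is geodesic for $e^{2\varphi_j}g$ when $j$ is large. Moreover $\varphi_j=0$ along $c_j$.
\end{lemma}
\begin{proof}
Let $\kappa_j$ be the curvature vector of $c_j$. It is supported in $J$ and tends to $0$ in $C^\infty$. Fix a small $\rho>0$ and a cutoff function $\chi$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. For vectors $\nu$ normal to $c_j$ with $|\nu|\leq\rho$ put
$$\varphi_j(\exp_{c_j(t)}\nu)=\chi(|\nu|^2/\rho^2)\,\langle\kappa_j(t),\nu\rangle,$$
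and extend by zero. The curvature vector of $c_j$ for $e^{2\varphi_j}g$ is $e^{-2\varphi_j}(\kappa_j-\nabla^\perp\varphi_j)=0$.
\end{proof}

\subsubsection{Pushing an arc}\label{subsubsec:push}
Let $c$ be geodesic on a short interval around $s_0$. Inside this interval choose compact intervals $J_-$ and $J_+$ to the left and to the right of $s_0$. For a small vector $\nu\perp\dot c(s_0)$, let $c^\nu$ be the geodesic which at time $s_0$ passes through $\exp\nu$ with the parallel translate of $\dot c(s_0)$ as velocity. The \emph{push} of $c$ by $\nu$ equals $c^\nu$ between $J_-$ and $J_+$, equals $c$ before $J_-$ and after $J_+$, and interpolates on $J_\pm$ by means of fixed cutoff functions in a chart. It tends to $c$ in $C^\infty$ as $\nu\to0$.

The map $(s,\nu)\mapsto c^\nu(s)$ is a diffeomorphism near $(s_0,0)$, and $\nu$ ranges over a plane. So for almost every small $\nu$, the part of the push between $J_-$ and $J_+$ misses any given smooth curve.

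\subsubsection{Removing intersections}
Displacing one branch at a time near isolated intersections is the method of Rademacher~\cite{R24}, see also Dahinden and de Pooter~\cite{DP}. We need a version which treats several curves in the same way along the arcs they share.

\begin{lemma}\label{lem:separate}
Let $K_1,\ldots,K_r$ be immersed closed $1$-manifolds, each assembled from some members of a finite list of arcs and circles, called pieces, without repetition. Let $\Bcal\subseteq S^3$ be a closed set which contains the end points of all pieces and no multiple point of any $K_i$. Suppose that each $K_i$ is geodesic outside $\Bcal$, and that its branches at each multiple point have pairwise independent tangents.

Then the pieces can be modified away from $\Bcal$, by an arbitrarily $C^\infty$-small amount, so that every $K_i$ becomes embedded and is geodesic outside $\Bcal$ for a metric $e^{2\psi_i}g$. The functions $\psi_i$ are arbitrarily $C^\infty$-small, are supported away from $\Bcal$, and $\psi_i$ vanishes along $K_i$.
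\end{lemma}
\begin{proof}
Each $K_i$ has finitely many multiple points. On every piece, mark the parameters at which it passes through a multiple point of some $K_i$ containing it. Choose short disjoint intervals around the marked parameters, with images outside $\Bcal$, and push in each of them by an independent vector. By Fubini's theorem, for almost all small choices of these vectors no two branches of any $K_i$ meet near a former multiple point. By compactness no other multiple points appear.

The intervals $J_\pm$ contain no marked parameter. For each $i$, those that belong to $K_i$ therefore have images with disjoint neighbourhoods which miss $\Bcal$ and which $K_i$ crosses only once. We obtain $\psi_i$ by applying Lemma~\ref{lem:conformal} in these neighbourhoods.
\end{proof}

\subsection{Approximate closed geodesics}

\subsubsection{Networks}
\begin{definition}
A \emph{network} $X\subseteq\Sigma$ consists of finitely many hyperbolic closed orbits with distinct images in $S^3$, and of finitely many \emph{connections}. A connection is an orbit that is asymptotic to one of these closed orbits in the past and to another one in the future.
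\end{definition}

A network is compact. It does not contain the reverse of any of its closed orbits, and hence it does not contain the reverse of any of its connections. So two distinct elements of $X$ over the same point of $S^3$ are linearly independent.

A parameter $t$ of a connection $h$ is \emph{private} if $h(t)$ is the only element of $X$ over $\pi h(t)$. Intersections of geodesic arcs with independent tangents are isolated, so all but countably many parameters are private. The connections accumulate only on the closed orbits. Consequently, if $t$ is private, the part of $X$ over a small ball around $\pi h(t)$ is a single arc of $h$. In particular the private parameters form an open set.

A \emph{core} of $h$ is an arc $\pi h|_{[a,b]}$ with $a$ and $b$ private. Having chosen a core for each connection, we fix small disjoint closed balls around the end points of the cores, such that $X$ has only one arc over a neighbourhood of each ball. We call them the \emph{gluing balls}.

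\subsubsection{Passes}
Fix a small local section through each closed orbit $c$ of $X$. A \emph{lap} around $c$ is a geodesic arc between two consecutive returns to this section.

\begin{lemma}\label{lem:pass}
Let $h$ and $h'$ be connections, with $h$ asymptotic to $c$ in the future and $h'$ asymptotic to $c$ in the past. Let $\pi h(b)$ be the end of the core of $h$, and $\pi h'(a')$ the start of the core of $h'$. For large $m$ there are immersed arcs $P_m$ from $\pi h(b)$ to $\pi h'(a')$ with the following properties.
\begin{enumerate}
\item Near its ends $P_m$ coincides with $\pi h$ and $\pi h'$. It is geodesic except on two intervals, at fixed positions from its ends, with images inside the two gluing balls.
\item For every $T$, the initial and final parts of duration $T$ converge in $C^\infty$ to $\pi h|_{[b,b+T]}$ and $\pi h'|_{[a'-T,a']}$.
\item For every neighbourhood $W\subseteq\Sigma$ of $c$ there is $T$ such that, for all large $m$, the tangents of the remaining part lie in $W$.
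\item The arc $P_m$ consists of $m$ laps around $c$ and of two end arcs, which converge as $m\to\infty$.
\end{enumerate}
In particular $\ell(P_m)=(1+o(1))\,m\,\ell(\pi c)$.
\end{lemma}
\begin{proof}
By the Hartman--Grobman theorem, the return map has the form $(x,y)\mapsto(Ax,By)$ in continuous coordinates on a product of balls, with $\|A\|<1$ and $\|B^{-1}\|<1$. At a late time $h$ meets the section in a point $(x_0,0)$. At an early time $h'$ meets it in a point $(0,y_0)$. The orbit of $(x_0,B^{-m}y_0)$ returns at the points
$$(A^kx_0,\,B^{k-m}y_0),\qquad 0\leq k\leq m.$$
The first of them tends to $(x_0,0)$ and the last to $(0,y_0)$. They are close to the origin when both $k$ and $m-k$ are large. We extend this orbit segment at both ends until it reaches the gluing balls at $\pi h(b)$ and $\pi h'(a')$. There its projection converges in $C^\infty$ to $\pi h$ and $\pi h'$, and we interpolate with fixed cutoff functions.
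\end{proof}

We call $P_m$ a \emph{pass} of index $m$.

\subsubsection{Circuits}
\begin{definition}
A \emph{circuit} is a finite union of closed curves, each composed alternately of cores and passes, in which every core is used exactly once.
\end{definition}

\begin{proposition}\label{prop:realize}
Let $X$ be a network of $g$ with chosen cores, $U$ a neighbourhood of $X$, and $\Ncal$ a $C^\infty$-neighbourhood of $g$. There is $m_0$ with the following property. Consider finitely many circuits whose passes have index at least $m_0$. Then the cores and passes can be modified by an arbitrarily $C^\infty$-small amount, in the same way for all the circuits, so that each circuit
\begin{itemize}
\item is embedded and has its tangents in $U$, and
\item is geodesic for some metric $e^{2\varphi}g\in\Ncal$, where $\varphi$ depends on the circuit and vanishes along it.
\end{itemize}
\end{proposition}
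\begin{proof}
Let $\Bcal$ be the union of the gluing balls and take $m_0$ large. By (2) and (3) of Lemma~\ref{lem:pass}, the tangents of a circuit lie in $U$, and the circuit crosses each gluing ball in one embedded arc. By Lemma~\ref{lem:conformal}, a conformal change supported in $\Bcal$ makes the circuit geodesic. This change tends to zero in $C^\infty$ as $m_0\to\infty$.

Consider the set of parameters at which a circuit is tangent to another one of its branches. This set is closed. It is also open, because such parameters lie outside $\Bcal$, where the circuit is geodesic and tangent branches coincide. Every component of the circuit meets $\Bcal$, so the set is empty. Hence Lemma~\ref{lem:separate} applies, with the cores and passes as pieces. The two conformal changes have disjoint supports, and we combine them.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Linking}

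\subsubsection{A parity lemma}
We define an oriented graph $G$, with indices $i\in\ZZ/3$ and signs $\alpha,\beta\in\{\pm\}$. It has six disjoint edges $E_i^\alpha$, and twelve edges $P_i^{\alpha\beta}$ from the end of $E_{i-1}^\alpha$ to the start of $E_i^\beta$. For fixed $i$, the four edges $P_i^{\alpha\beta}$ form an unoriented cycle $Q_i$. It is adjacent to $E_{i-1}^\pm$ and $E_i^\pm$, but not to $E_{i+1}^\pm$. Every $x=(x_0,x_1,x_2)\in\{\pm\}^3$ defines an oriented cycle
$$C_x=E_0^{x_0}\,P_1^{x_0x_1}\,E_1^{x_1}\,P_2^{x_1x_2}\,E_2^{x_2}\,P_0^{x_2x_0}.$$
The cycles $C_x$ and $C_{-x}$ are disjoint. This gives four unordered pairs.

\begin{lemma}\label{lem:parity}
Let $f\colon G\to S^3$ be continuous, with $f(C_x)\cap f(C_{-x})=\emptyset$ for all $x$. Suppose that there are pairwise disjoint open sets $N_i$ such that $f|_{Q_i}$ is a null-homotopic loop in $N_i$ and $N_i\cap f(E_{i+1}^\pm)=\emptyset$. Then the sum of the four numbers $\lk(f(C_x),f(C_{-x}))$ is odd.
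\end{lemma}
\begin{proof}
Call a map $G\to S^3$ \emph{admissible} if the images of the $Q_i$ are pairwise disjoint and the image of $Q_i$ misses that of $E_{i+1}^\pm$. This is an open condition.

We first show that the parity of the sum is invariant under homotopies through admissible maps. By general position, it suffices to consider a crossing change between two edges of an embedding. It changes by $\pm1$ the linking number of each pair in which the two edges lie on different cycles, and leaves the others unchanged. For the crossing changes allowed by admissibility, the number of such pairs is
\begin{itemize}
\item $4$ for $E_i^+$ and $E_i^-$,
\item $2$ for $E_i^\alpha$ and $E_j^\beta$ with $i\neq j$,
\item $2$ for $P_i^{\alpha\beta}$ and one of $P_i^{-\alpha,-\beta}$, $E_{i-1}^{-\alpha}$, $E_i^{-\beta}$,
\item $0$ in all other cases.
\end{itemize}
All these numbers are even.

Next, any two maps that satisfy the hypotheses are homotopic through admissible maps. Indeed, contract $Q_i$ to a point inside $N_i$, and prolong the adjacent edges by the tracks of their end points. This homotopy is admissible because the $N_i$ are disjoint. After an ambient isotopy, the three points are the same for both maps. Each edge $E_i^\alpha$ is now a path between two of the points, and it only has to avoid the third. The complement of a point in $S^3$ is simply connected.

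It remains to compute one example. Take the trivial closed braid on two strands, labelled $\pm$, and three disjoint boxes $N_i$ along it. Let the $E_i^\pm$ be the arcs between the boxes. In each box let $P_i^{++}$ and $P_i^{--}$ be the straight strands, and let $P_i^{+-}$ and $P_i^{-+}$ form a positive crossing. If $x$ is constant, the linking number is $0$. Each of the other three pairs is a positive Hopf link. The sum is $3$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:link}}
Let $U$ be an isolating neighbourhood of a horseshoe of $g$. We make three conformal perturbations, each arbitrarily $C^\infty$-small. All orbits that we construct stay in $U$, so they belong to the horseshoe of the current metric.

\paragraph{(Step 1)} Choose closed orbits $c_0,c_1,c_2$ of the horseshoe with distinct images. By Lemma~\ref{lem:separate}, with $\Bcal=\emptyset$, we may assume that the $\pi c_i$ are simple and disjoint. Choose two different connections $h_i^\pm$ from $c_i$ to $c_{i+1}$ in the horseshoe. These orbits form a network $X$.

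\paragraph{(Step 2)} The geodesic $\pi h_{i+1}^\pm$ is asymptotic to $\pi c_{i+1}$ and $\pi c_{i-1}$, so it meets $\pi c_i$ at finitely many parameters. At each of them we push it off $\pi c_i$, using intervals $J_\pm$ of private parameters. Lemma~\ref{lem:conformal} makes the pushed curves geodesic without affecting the rest of $X$. So we may assume that the closure of $\pi h_{i+1}^\pm$ is disjoint from $\pi c_i$.

Choose open tubular neighbourhoods $N_i$ of the $\pi c_i$, with disjoint closures, such that $\overline{N_i}$ misses $\pi h_{i+1}^\pm$. Choose cores $E_i^\pm$ of $h_i^\pm$ so long that the two remaining ends of $\pi h_i^\pm$, including their initial points, lie in $N_i$ and $N_{i+1}$.

\paragraph{(Step 3)} Let $P_i^{\alpha\beta}$ be a pass around $c_i$ from $E_{i-1}^\alpha$ to $E_i^\beta$, of large index $m_{\alpha\beta}$. It lies in $N_i$. Let $\theta_i\colon N_i\to\RR/\ZZ$ be a longitudinal coordinate of degree one on $\pi c_i$. By (4) of Lemma~\ref{lem:pass}, the integral of $d\theta_i$ over a pass of index $m$, minus $m$, converges as $m\to\infty$. It is constant modulo $\ZZ$, and hence eventually constant. The class of $Q_i$ in $\pi_1(N_i)=\ZZ$ is therefore
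$$m_{++}+m_{--}-m_{+-}-m_{-+}+d_i$$
with a fixed integer $d_i$. We choose arbitrarily large indices for which this class vanishes.

\paragraph{(Conclusion)} The four unions $C_x\cup C_{-x}$ are circuits. Apply Proposition~\ref{prop:realize} to them. The modified cores and passes define a map $f\colon G\to S^3$ that satisfies the hypotheses of Lemma~\ref{lem:parity}. So one of the four circuits has odd linking number. Its components are disjoint simple closed geodesics of a nearby conformal metric, and their orbits lie in $U$.
\qed

\subsection{Knotting}
Let $D$ be a diagram of a knot $K$, with writhe $w(D)$ and with $s(D)$ Seifert circles. Then
\begin{equation}\label{eq:bennequin}
2\genus(K)\geq|w(D)|-s(D)+1.
\end{equation}
For closed braids this is the slice-Bennequin inequality of Rudolph~\cite{Ru}, applied to $K$ and to its mirror image. By Yamada~\cite{Y}, every diagram can be turned into a closed braid with the same $w$ and $s$.

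\subsubsection{Choice of a projection}
Let $\gamma,\delta$ be a linked pair of length $L$, and put $\lambda=\lk(\gamma,\delta)$. Choose a connection from $\gamma$ to $\delta$ and one from $\delta$ to $\gamma$ in their horseshoe. Let $X$ be the resulting network. Remove from $S^3$ a point outside $\pi(X)$. By Alexander's theorem we can identify the complement with $\RR^3$ so that $\gamma\cup\delta$ is a closed braid around the vertical axis. Thus $d\theta>0$ along $\gamma$ and $\delta$, where $\theta$ is the polar angle.

This property survives a small rotation of the axis. By such a rotation we arrange that the vertical projection $\RR^3\to\RR^2$ satisfies:
\begin{enumerate}
\item[(a)] no element of $X$ is vertical;
\item[(b)] if the base points of two distinct elements of $X$ have the same projection, then their projected directions are linearly independent.
\end{enumerate}
Almost every direction of projection will do. Indeed, $X$ is a countable union of arcs, so (a) excludes a null set. There are countably many pairs of distinct elements of $X$ with the same base point, and each excludes the directions in one plane. For the other pairs, (b) says that the two vertical directions are regular values of the maps
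$$(s,t)\longmapsto\frac{c(s)-c'(t)}{|c(s)-c'(t)|},$$
where $c$ and $c'$ are geodesics of the network. Sard's theorem applies.

Take the local sections over points of $\gamma$ and $\delta$ which are not crossings of $\gamma$ with $\delta$. Choose neighbourhoods $W_\gamma,W_\delta\subseteq\Sigma$ of the two orbits on which $d\theta>0$. A lap with tangents in a thin $W_\gamma$ is $C^1$-close to $\gamma$, and similarly for $\delta$. By (b), we can therefore choose the neighbourhoods so thin that a lap in $W_\gamma$ and a lap in $W_\delta$ have the same crossings, with the same signs, as $\gamma$ and $\delta$. These signs add up to $2\lambda$.

\subsubsection{Counting crossings}
Choose cores. Let $K(m,n)$ be the circuit formed by the two cores, a pass of index $m$ around $\gamma$ and a pass of index $n$ around $\delta$. By Lemma~\ref{lem:pass} there is a fixed $k$ such that, for large $m$ and $n$, the circuit splits into
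\begin{itemize}
\item an arc $A_m$ of $m-k$ laps with tangents in $W_\gamma$,
\item an arc $B_n$ of $n-k$ laps with tangents in $W_\delta$,
\item a remainder $R$, consisting of two arcs which converge in $C^\infty$ to compact subarcs of the two connections as $m,n\to\infty$.
\end{itemize}
The arc $A_m$ does not depend on $n$, and $B_n$ does not depend on $m$. By a crossing we mean a pair of distinct parameters $(s,t)$ whose points have the same projection.

\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for large $m$ and $n$, the circuit $K(m,n)$ has at most $C(m+n)$ crossings $(s,t)$ with $s$ in $R$. The same bound holds for all curves that are sufficiently $C^2$-close to $K(m,n)$.
\end{lemma}
\begin{proof}
We claim that at these crossings the angle between the projected tangent lines is bounded below, uniformly in $m$ and $n$. Suppose not. Along a sequence with $m,n\to\infty$, the two tangents then converge to an element $v$ of a connection and to some $v'\in X$. Their base points have the same projection and their projected directions are dependent. By (b) we have $v=v'$. By (2) and (3) of Lemma~\ref{lem:pass}, the tangent of the circuit passes near $v$ only once, so $t-s\to0$. But by (a) the projection is injective on parameter intervals of a uniform length. This is a contradiction.

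The projected circuits are uniformly bounded in $C^2$, and their speeds are bounded below. So the crossings in question are uniformly separated in the $(s,t)$-plane. Here $s$ ranges over a set of bounded length and $t$ over one of length $O(m+n)$. This gives the bound. The same angle estimate, with half the constant, holds for sufficiently close curves.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:knot}}
For large $m$, apply Proposition~\ref{prop:realize} to the four circuits $K(p,q)$ with $p,q\in\{m,2m\}$, taking for $U$ an isolating neighbourhood of the horseshoe. Make the modification so small that the estimates above persist. We obtain four knots. Only for the purpose of drawing diagrams, we move the common pieces by a further small isotopy into general position. Let $D(p,q)$ be the resulting diagrams.

Let $a(p)$ and $b(q)$ be the sums of the signs of the self-crossings of $A_p$ and of $B_q$. As the pieces were modified in the same way in all four knots, $a(p)$ does not depend on $q$, and $b(q)$ does not depend on $p$. By Lemma~\ref{lem:count},
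$$w(D(p,q))=a(p)+b(q)+2\lambda(p-k)(q-k)+O(m).$$
Consequently
$$w(D(2m,2m))-w(D(2m,m))-w(D(m,2m))+w(D(m,m))=2\lambda m^2+O(m).$$
Since $|\lambda|\geq1$, one of the four diagrams, say $D$, satisfies $|w(D)|\geq m^2/2-O(m)$.

We count the Seifert circles of $D$. The crossings cut $R$ into $O(m)$ arcs, so $O(m)$ circles contain a part of $R$. Along every other circle we have $d\theta>0$, so it winds at least once around the axis. The integral of $d\theta$ over $A_p\cup B_q$ is $O(m)$. Therefore $s(D)=O(m)$.

Let $K$ be the knot with diagram $D$. By~\eqref{eq:bennequin} and Lemma~\ref{lem:pass},
$$\genus(K)\geq\frac{m^2}{4}-O(m),\qquad (1-o(1))\,mL\leq\ell(K)\leq(2+o(1))\,mL.$$
For large $m$ this gives both inequalities of the theorem. By Proposition~\ref{prop:realize}, $K$ is a closed geodesic of a conformal metric in the given neighbourhood, and it has the same length for that metric. Its orbit lies in $U$, so it is hyperbolic.
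\qed

\subsection{All links}
We start from closed geodesics in a totally geodesic surface, where every crossing can be resolved in either direction. Their projections resemble those of torus knots. That all links arise from such projections by crossing changes is known, see~\cite{M}, but we need the version below. Its proof uses the classical device of deleting a descending loop.

\subsubsection{Geodesics on a spheroid}
Let $\Pi$ be the ellipsoid of revolution in $\RR^3$ with semi-axes $1,1,a$, where $a\neq1$. Let $\theta$ be the longitude. The geodesics with Clairaut constant $c\in(0,1)$ oscillate in a band around the equator, with $\theta$ increasing. Their orbits fill an invariant torus, which has at most two elements over each point of $\Pi$. So a finite union of distinct closed geodesics on this torus has only transverse double points.

The advance $\Theta(c)$ of the longitude during one oscillation is analytic in $c$. It tends to $2\pi$ as $c\to0$ and to $2\pi a$ as $c\to1$, so it is not constant. The orbits on the torus are closed if $\Theta(c)/2\pi$ is rational, and dense otherwise.

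\begin{lemma}\label{lem:shadow}
For every link type there is a finite union of closed geodesics in $\Pi$, with only transverse double points, which becomes a diagram of this link for a suitable choice of over- and undercrossings.
\end{lemma}
\begin{proof}
Choose $c_0$ with $\Theta(c_0)/2\pi$ irrational. In the interior of its band, reparametrize the latitude so that the geodesics with constant $c_0$ become the lines of slope $\pm1$. Present the link as a closed braid and draw it in the band as a polygon $Z$ whose sides have slopes alternately $+1$ and $-1$, with all crossings in the interiors of sides. This is possible: draw the strands with slopes less than $1$ in absolute value, make them straight of slope $\pm1$ near the crossings, and replace the rest by fine zigzags.

Every forward orbit on the torus of $c_0$ is dense. So for each component of $Z$ there is a geodesic segment containing, in the right order, disjoint subarcs that are as $C^1$-close as we wish to the slightly prolonged sides of this component. There are values $c$ arbitrarily close to $c_0$ with $\Theta(c)/2\pi$ rational, and the corresponding periods tend to infinity. For such a $c$ we obtain, for each component of $Z$, a closed geodesic containing these subarcs within one period. After small rotations about the axis, these closed geodesics are distinct.

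The subarcs belonging to consecutive sides cross transversely near the corner between them. Cut at these crossings, they form a diagram $Z'$ equivalent to $Z$. The remaining parts of the closed geodesics are loops $L_1,\ldots,L_r$, one based at each corner of $Z'$. We prolong each loop slightly at both ends, so that its base point becomes one of its self-crossings.

Choose the crossings of $Z'$ as in $Z$. Let each $L_i$ pass over $Z'$ and over all $L_j$ with $j<i$. At a self-crossing of $L_i$, let the earlier passage be the upper one. Then $L_r$ is a descending arc lying over everything else. An isotopy replaces it by a short arc rounding its corner. Removing $L_r,L_{r-1},\ldots,L_1$ in turn leaves the diagram $Z'$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:all}}
Let $g_0$ be the metric of the ellipsoid
$$x_1^2+x_2^2+x_3^2+x_4^2/a^2=1,$$
identified with $S^3$ by rescaling $x_4$. For $a\neq1$ close to $1$ it lies in the interior of the given neighbourhood. The surfaces
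$$\Pi_j=\{x_1\sin(1/j)=x_2\cos(1/j)\},\qquad j=1,2,\ldots,$$
are fixed point sets of isometric reflections, hence totally geodesic. Each is a copy of $\Pi$, and they meet exactly in the common meridian $\mu=\{x_1=x_2=0\}$. Choose pairwise disjoint open wedges $V_j\supseteq\Pi_j\setminus\mu$ in $S^3\setminus\mu$.

Enumerate the link types. For the $j$-th type, place the geodesics of Lemma~\ref{lem:shadow} in $\Pi_j$, rotated so that no double point lies on $\mu$. At each double point push one of the two branches by a small vector normal to $\Pi_j$, upwards or downwards according to the diagram. As in Subsection~\ref{subsubsec:push}, the pushes take place on short intervals, which we choose to contain no other double point and to have images in $V_j$. The result is a link $K_j\subseteq V_j\cup\mu$ of the $j$-th type. By Lemma~\ref{lem:conformal} it is geodesic for $e^{2\varphi_j}g_0$, where $\varphi_j$ has compact support in $V_j$ and is as $C^\infty$-small as we wish.

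Choose the $\varphi_j$ so small that $\varphi=\sum_j\varphi_j$ converges in $C^\infty$ and $e^{2\varphi}g_0$ lies in the given neighbourhood. For $i\neq j$ the function $\varphi_i$ vanishes near $K_j$, so $\varphi$ and $\varphi_j$ have the same $1$-jet along $K_j$. Hence every $K_j$ is a union of closed geodesics of $e^{2\varphi}g_0$.
\qed

\end{document}
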